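\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Div}{\mathrm{div}\,}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the He--Wang--Zhou $\varepsilon$-regularity criteria for the 3D Navier--Stokes equations at one scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Wang and Zhou proved that a suitable weak solution $(u,\Pi)$ of the 3D Navier--Stokes equations is bounded in $Q(1/2)$ when
$$\|u\|_{L^{p,q}(Q(1))}+\|\Pi\|_{L^{1}(Q(1))}<\varepsilon,\qquad 1\leq 2/q+3/p<2 .$$
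We give a short proof, for the whole range of exponents, which uses no earlier regularity criterion, no iteration lemma and no compactness. We compare the energy in $Q(r)$ with a multiple of the barrier $r^{3}(1-r)^{-2N}$. One application of the local energy inequality shows that the energy cannot cross it.
\end{abstract}

\section{Introduction}

This paper is about the interior regularity of a velocity $u$ and a pressure $\Pi$ which solve the three-dimensional Navier--Stokes equations
\begin{equation}\label{NS}
u_{t}-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0 .
\end{equation}
We work with suitable weak solutions, that is, weak solutions obeying the local energy inequality \eqref{loc}. Their partial regularity theory, due to Scheffer \cite{Scheffer} and to Caffarelli, Kohn and Nirenberg \cite{CKN}, is built on $\varepsilon$-regularity criteria. To state these, let $B(r)$ be the ball of radius $r$ about the origin and put
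$$Q(r)=B(r)\times(-r^{2},0),\qquad \|f\|_{L^{p,q}(Q(r))}=\|f\|_{L^{q}(-r^{2},0;L^{p}(B(r)))}.$$
Each of the following conditions, with $\varepsilon$ small enough, is known to give $u\in L^{\infty}(Q(1/2))$.
\begin{itemize}
\item Caffarelli, Kohn and Nirenberg \cite{CKN}, in the form given by Lin \cite{Lin} and by Ladyzhenskaya and Seregin \cite{LS}:
\begin{equation}\label{Lin}
\|u\|_{L^{3}(Q(1))}+\|\Pi\|_{L^{3/2}(Q(1))}<\varepsilon .
\end{equation}
\item Guevara and Phuc \cite{GP}, after Vasseur \cite{Vasseur} and Choi and Vasseur \cite{CV}:
\begin{equation}\label{CVGP}
\|u\|_{L^{2,\infty}(Q(1))}+\|\nabla u\|_{L^{2}(Q(1))}+\|\Pi\|_{L^{1}(Q(1))}<\varepsilon .
\end{equation}
\item Guevara and Phuc \cite{GP}, for $2/q+3/p=7/2$ and $1\leq q\leq2$:
\begin{equation}\label{GP}
\|u\|_{L^{2p,2q}(Q(1))}+\|\Pi\|_{L^{p,q}(Q(1))}<\varepsilon .
\end{equation}
\end{itemize}
All three are contained in the main theorem of He, Wang and Zhou \cite[Theorem 1.1]{HWZ}. Our purpose is to prove that theorem directly from the local energy inequality.

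\begin{theorem}\label{mainthm}
Let $p,q\in[1,\infty]$ and assume that $\kappa:=2/q+3/p$ lies in $[1,2)$. There are positive constants $\varepsilon$ and $C$, depending only on $\kappa$, with the following property. If $(u,\Pi)$ is a suitable weak solution of \eqref{NS} in $Q(1)$ and
\begin{equation}\label{small}
\sigma:=\|u\|_{L^{p,q}(Q(1))}+\|\Pi\|_{L^{1}(Q(1))}<\varepsilon,
\end{equation}
then $u\in L^{\infty}(Q(1/2))$ and $\|u\|_{L^{\infty}(Q(1/2))}\leq C\sigma$.
\end{theorem}

\begin{remark}
As in \cite{HWZ}, the exponents are fixed before $\varepsilon$ is chosen, and $p=\infty$ and $q=\infty$ are allowed. The linear bound is not stated in \cite{HWZ}; here it comes with no extra work.
\end{remark}

\begin{remark}
Apart from elementary inequalities, the proof needs only the Sobolev inequality on a ball and the Calder\'on--Zygmund estimate in $L^{3/2}(\mathbb{R}^{3})$. In particular, it also proves the criteria \eqref{Lin}--\eqref{GP}.
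\end{remark}

The earlier proofs that we know have two stages. In \cite{HWZ}, a three-term splitting of the pressure, an interpolation inequality and an iteration lemma show that the energy in a smaller cylinder is small. Boundedness is then obtained by quoting the criterion \eqref{CVGP}. The proof of that criterion in \cite{GP} requires decay estimates for the pressure, an induction over scales, and yet another $\varepsilon$-regularity criterion. Dong and Wang \cite[Theorem A.1]{DW} gave a different proof for finite $p,q$. They too reach small energy by an iteration, and they treat \eqref{CVGP} by a separate induction followed by a Campanato argument. Criteria without the pressure are proved in \cite{WWZ,Kwon,LWZ} by means of local projections, for narrower ranges of exponents. Albritton, Barker and Prange \cite{ABP} found a concise approach through weak-strong uniqueness, which needs more integrability of $u$ and the Stokes theory with rough boundary data.

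Let us describe the idea of the present proof. Write
\begin{equation}\label{E}
E(r)=\|u\|^{2}_{L^{2,\infty}(Q(r))}+\|\nabla u\|^{2}_{L^{2}(Q(r))}.
\end{equation}
We replace both stages by the single assertion
\begin{equation}\label{barrier}
E(r)\leq w(r):=\frac{\lambda^{2}r^{3}}{(1-r)^{2N}}\qquad\text{for all }0<r<1,
\end{equation}
where $N=N(\kappa)$ and $\lambda$ is a multiple of $\sigma$. Near $r=1$ this is trivial, because the energy is finite. Near $r=0$ it bounds the averages of $|u|^{2}$, which is what we want. If it fails, there is an outermost crossing radius, and the bound is available at all larger radii. One test function then gives a contradiction. The pressure is split only once, into its mollification and a remainder. The mollification acts as a force in $L^{1}_{t}L^{\infty}_{x}$ and is absorbed at once. The remainder is expressed through $u$ alone. Hence no pressure quantity has to be carried from one scale to the next.

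The ingredients have a history. Testing with the backward heat kernel and summing over dyadic shells to reach $E(r)\leq Cr^{3}$ comes from \cite{Scheffer,CKN}. That the cubic term is sublinear in the energy when $\kappa<2$ is the key observation of \cite{HWZ}, and \eqref{int2} below is a variant of their interpolation inequality, proved with the same H\"older exponents. Formulas expressing the pressure as a local average plus a truncated singular integral appear in Constantin \cite{Constantin}. Selecting a radius with the help of a power of $1-r$ is a classical device, used for instance by Schoen \cite{Schoen} for harmonic maps. Our contribution is to combine these through the barrier \eqref{barrier}, so that one estimate suffices.

Section 2 contains the definition of suitable weak solutions and two short lemmas. Theorem \ref{mainthm} is proved in Section 3.

\medskip
\noindent{\bf Notations:} Repeated indices of vectors and derivatives are summed, and convolutions act in $x$ only. The letter $C$ denotes constants which depend at most on $\kappa$. We fix
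\begin{equation}\label{exponents}
\beta=\frac{1}{1+\kappa}\in\Big(\frac13,\frac12\Big],\qquad \gamma=3\beta-1\in\Big(0,\frac12\Big],\qquad N=\frac{8}{\gamma}.
\end{equation}

\section{Preliminaries}

We use the local notion of suitable weak solution. It covers the restrictions to $Q(1)$ of the solutions considered in \cite{HWZ}.

\begin{definition}
We call $(u,\Pi)$ a suitable weak solution in $Q(1)$ if
\begin{enumerate}[(1)]
\item $E(1)<\infty$ and $\Pi\in L^{3/2}(Q(1))$;
\item the equations \eqref{NS} hold in $\mathcal{D}'(Q(1))$;
\item for each non-negative $\phi\in C_{0}^{\infty}(B(1)\times(-1,0])$ and a.e.\ $t\in(-1,0)$,
\begin{multline}\label{loc}
\int|u(x,t)|^{2}\phi(x,t)\,dx+2\int_{-1}^{t}\!\int|\nabla u|^{2}\phi\,dxds\\
\leq\int_{-1}^{t}\!\int\Big(|u|^{2}(\partial_{s}\phi+\Delta\phi)+(|u|^{2}+2\Pi)\,u\cdot\nabla\phi\Big)dxds .
\end{multline}
\end{enumerate}
\end{definition}

Requiring $\phi$ to vanish near $t=0$ gives the same class, since \eqref{loc} does not involve the values of $\phi$ after time $t$.

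The first lemma says that the pressure differs from its mollification by a function of the nearby velocity.

\begin{lemma}\label{pressure}
Let $(u,\Pi)$ be a suitable weak solution in $Q(1)$, extended by zero for $|x|\geq1$, and let $0<\delta<1$. Then $\Pi=h+P$ in $B(1-\delta)\times(-1,0)$, where, for a.e.\ $t$ and all $0<\rho\leq1-\delta$,
\begin{align}
\|\nabla h\|_{L^{\infty}(B(1-\delta))}&\leq C\delta^{-4}\|\Pi\|_{L^{1}(B(1))},\label{p1}\\
\int_{B(\rho)}|P|^{3/2}dx&\leq C\int_{B(\rho+\delta)}|u|^{3}dx,\label{p2}\\
\int_{B(\rho)}|P|^{3/2}dx&\leq C\int_{B(2\rho)}|u|^{3}dx
+C\rho^{3}\Big(\int_{B(\rho+\delta)\setminus B(2\rho)}\frac{|u|^{2}}{|y|^{3}}\,dy\Big)^{3/2}.\label{p3}
\end{align}
\end{lemma}

\begin{proof}
Fix a radial $\chi\in C_{0}^{\infty}(B(1))$ with integral $1$, and put
$$\chi_{\delta}=\delta^{-3}\chi(\cdot/\delta),\qquad \Gamma=\frac{1}{4\pi|x|},\qquad K=\Gamma-\chi_{\delta}\ast\Gamma .$$
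By the mean value property, $K=0$ for $|x|\geq\delta$. By scaling, $|\nabla^{2}(\chi_{\delta}\ast\Gamma)|\leq C\delta^{-3}$, so $|\nabla^{2}K(x)|\leq C|x|^{-3}$ for $x\neq0$. The Calder\'on--Zygmund estimate \cite{Stein} states that $f\mapsto\partial_{i}\partial_{j}\Gamma\ast f$ is bounded on $L^{3/2}(\mathbb{R}^{3})$. Hence so is $f\mapsto\partial_{i}\partial_{j}K\ast f$, uniformly in $\delta$.

The divergence of \eqref{NS} gives $-\Delta\Pi=\partial_{i}\partial_{j}(u_{i}u_{j})$ in $B(1)$ for a.e.\ $t$. We convolve this with $K$. Since $-\Delta K$ is the Dirac mass minus $\chi_{\delta}$, we get
$$\Pi=\chi_{\delta}\ast\Pi+\partial_{i}\partial_{j}K\ast(u_{i}u_{j})=:h+P\qquad\text{in }B(1-\delta).$$
Now \eqref{p1} follows from $|\nabla\chi_{\delta}|\leq C\delta^{-4}$. On $B(\rho)$, the function $P$ depends only on the values of $u$ in $B(\rho+\delta)$, and this gives \eqref{p2}. For \eqref{p3}, apply the $L^{3/2}$ bound to the part of $u_{i}u_{j}$ inside $B(2\rho)$. For the other part, use $|\nabla^{2}K(x-y)|\leq C|y|^{-3}$, valid when $|x|<\rho$ and $|y|\geq2\rho$.
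\end{proof}

Next come two bounds for the cubic term. The first will serve on small cylinders and the second on a large one.

\begin{lemma}\label{interpolation}
For $0<\rho\leq1$,
\begin{align}
\|u\|^{3}_{L^{3}(Q(\rho))}&\leq C\rho^{1/2}E(\rho)^{3/2},\label{int1}\\
\|u\|_{L^{3}(Q(\rho))}&\leq C\|u\|^{\beta}_{L^{p,q}(Q(\rho))}E(\rho)^{(1-\beta)/2}.\label{int2}
\end{align}
\end{lemma}

\begin{proof}
All norms are over $Q(\rho)$. The Sobolev inequality gives $\|u\|^{2}_{L^{6,2}}\leq CE(\rho)$. Interpolating with $L^{2,\infty}$, we get
$$\|u\|^{2}_{L^{k,l}}\leq CE(\rho)\qquad\text{if }2\leq k\leq6,\quad 3/k+2/l=3/2 .$$
The pair $(k,l)=(3,4)$ and H\"older's inequality in time yield \eqref{int1}.

Now let $\alpha=2/\kappa>1$, and define $k,l$ by $2/k=1-\alpha/p$ and $2/l=1-\alpha/q$. This pair is admissible, because $0\leq\alpha/p\leq2/3$ and $3/k+2/l=5/2-\alpha\kappa/2=3/2$. By H\"older's inequality,
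$$\|u\|_{L^{3}}^{\alpha+2}\leq C\iint_{Q(\rho)}|u|^{\alpha}|u|^{2}\,dxdt\leq C\|u\|^{\alpha}_{L^{p,q}}\|u\|^{2}_{L^{k,l}}\leq C\|u\|^{\alpha}_{L^{p,q}}E(\rho).$$
This is \eqref{int2}, since $\alpha/(\alpha+2)=\beta$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

We first establish the barrier \eqref{barrier}. The theorem then follows by moving the centre of the cylinder.

\begin{prop}\label{mainprop}
There is $c\in(0,1)$, depending only on $\kappa$, such that \eqref{barrier} holds whenever $0<\lambda\leq c$ and $(u,\Pi)$ is a suitable weak solution in $Q(1)$ with
\begin{equation}\label{hyp}
\|u\|_{L^{p,q}(Q(1))}+\|\Pi\|_{L^{1}(Q(1))}\leq c\lambda .
\end{equation}
\end{prop}

\begin{proof}
The constants $C$ below do not depend on $c$ or $\lambda$.

\medskip\noindent\emph{Step 1: the outermost crossing.}
Suppose that \eqref{barrier} fails, and let
$$r=\sup\{\rho\in(0,1):E(\rho)>w(\rho)\}.$$
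Then $0<r<1$, because $E$ is bounded and $w(\rho)\to\infty$ as $\rho\to1$. We have $E\leq w$ on $(r,1)$. Also $E(r)=w(r)$, since $E$ is non-decreasing and $w$ is continuous. Set
$$m=\lambda(1-r)^{-N},\qquad \delta=\frac{1-r}{4},\qquad R=r+3\delta=1-\delta .$$
As $1-R=(1-r)/4$, we obtain
\begin{equation}\label{cross}
E(r)=m^{2}r^{3},\qquad E(\rho)\leq Cm^{2}\rho^{3}\quad\text{for }r\leq\rho\leq R .
\end{equation}
Let $\eta=c(1-r)^{N}\leq1$, so that $\eta m=c\lambda\leq1$. By \eqref{hyp}, \eqref{int2} and \eqref{cross},
$$\|\Pi\|_{L^{1}(Q(1))}\leq\eta m,\qquad \|u\|_{L^{3}(Q(R))}\leq C\eta^{\beta}m .$$
Since $\eta^{3\beta}m^{3}=(\eta m)\,\eta^{\gamma}m^{2}$, $\gamma\leq2\beta\leq2$ and $N\gamma=8$, it follows that
\begin{equation}\label{outer}
\|\Pi\|^{2}_{L^{1}(Q(1))}+\|u\|^{2}_{L^{3}(Q(R))}+\|u\|^{3}_{L^{3}(Q(R))}\leq C\eta^{\gamma}m^{2}\leq Cc^{\gamma}\delta^{8}m^{2}.
\end{equation}

\medskip\noindent\emph{Step 2: the local energy inequality.}
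For $t<0$, put
$$G=\big(4\pi(r^{2}-t)\big)^{-3/2}\exp\Big(-\frac{|x|^{2}}{4(r^{2}-t)}\Big),\qquad d=r+|x|+\sqrt{-t}.$$
Then $\partial_{t}G+\Delta G=0$, $\int G\,dx=1$, $G\leq Cd^{-3}$ and $|\nabla G|\leq Cd^{-4}$. Moreover, $G\geq r^{-3}/C$ on $Q(r)$. Choose a smooth cut-off $0\leq\zeta\leq1$ which equals $1$ on $Q(r+\delta)$, vanishes outside $Q(r+2\delta)$ for $t<0$, and satisfies $|\nabla\zeta|^{2}+|\nabla^{2}\zeta|+|\partial_{t}\zeta|\leq C\delta^{-2}$. Where the derivatives of $\zeta$ do not vanish, $1/4\leq r+\delta\leq d\leq3$. Hence $\phi=\zeta G$ satisfies
$$|\partial_{t}\phi+\Delta\phi|\leq C\delta^{-2},\qquad |\nabla\phi|\leq C\delta^{-1}d^{-4}.$$
The quantity
$$Y=\esssup_{-1<t<0}\int|u|^{2}\phi\,dx+\iint_{Q(1)}|\nabla u|^{2}\phi\,dxdt$$
is finite, and $m^{2}=r^{-3}E(r)\leq CY$.

Split $\Pi=h+P$ by Lemma \ref{pressure} with the above $\delta$. Using $\Div u=0$, \eqref{p1}, the Cauchy--Schwarz inequality and $\int\phi\,dx\leq1$, we have for a.e.\ $t$
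$$\Big|\int h\,u\cdot\nabla\phi\,dx\Big|=\Big|\int\phi\,u\cdot\nabla h\,dx\Big|\leq C\delta^{-4}\|\Pi(\cdot,t)\|_{L^{1}(B(1))}Y^{1/2}.$$
Write $F=|u|^{3}+|P|^{3/2}$, so that $|P||u|\leq F$. Then \eqref{loc} gives
$$Y\leq C\delta^{-2}\|u\|^{2}_{L^{3}(Q(R))}+C\delta^{-4}\|\Pi\|_{L^{1}(Q(1))}Y^{1/2}+\frac{C}{\delta}\iint_{Q(r+2\delta)}\frac{F}{d^{4}}\,dxdt .$$
By \eqref{p2}, the part of the last integral where $d\geq1/4$ is at most $C\|u\|^{3}_{L^{3}(Q(R))}$. We absorb $Y^{1/2}$ by Young's inequality and apply \eqref{outer} to find
\begin{equation}\label{key}
m^{2}\leq Cc^{\gamma}m^{2}+CJ,\qquad J:=\frac{1}{\delta}\iint_{\{d<1/4\}}\frac{F}{d^{4}}\,dxdt .
\end{equation}

\medskip\noindent\emph{Step 3: the small scales.}
We claim that $J\leq Ccm^{2}$. If $r\geq1/4$, then $J=0$. So let $r<1/4$. In this case $3/16\leq\delta\leq1/4$, $R\geq3/4$ and $m\leq C\lambda\leq Cc$.

Consider $\rho=2^{-j}$ with $j\geq2$ and $\rho>r$. Since $\rho+\delta\leq1/2$, the bound \eqref{cross} shows that, for a.e.\ $t\in(-\rho^{2},0)$,
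$$\int_{B(\rho+\delta)\setminus B(2\rho)}\frac{|u|^{2}}{|y|^{3}}\,dy\leq\sum_{i=1}^{j-2}2^{3(i+1)}E(2^{-i})\leq Cjm^{2}.$$
Therefore, by \eqref{p3}, \eqref{int1} and \eqref{cross},
$$\iint_{Q(\rho)}F\,dxdt\leq C\rho^{1/2}E(2\rho)^{3/2}+C\rho^{5}(jm^{2})^{3/2}\leq Cj^{3/2}\rho^{5}m^{3}.$$
The shell $\{2^{-j-1}\leq d<2^{-j}\}$ lies in $Q(2^{-j})$, and it is empty unless $2^{-j}>r$. Summing over these shells proves the claim:
$$J\leq C\sum_{j\geq2}2^{4j}\,j^{3/2}\,2^{-5j}m^{3}\leq Cm^{3}\leq Ccm^{2}.$$

Now \eqref{key} reads $m^{2}\leq C(c^{\gamma}+c)m^{2}$ with $m>0$. This is impossible once $c$ is small enough in terms of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $\varepsilon=c^{2}/8$. We may assume that $\sigma>0$. For $z_{0}=(x_{0},t_{0})\in Q(1/2)$, the pair
$$v(x,t)=\tfrac12\,u\big(x_{0}+\tfrac{x}{2},\,t_{0}+\tfrac{t}{4}\big),\qquad \widetilde\Pi(x,t)=\tfrac14\,\Pi\big(x_{0}+\tfrac{x}{2},\,t_{0}+\tfrac{t}{4}\big)$$
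is a suitable weak solution in $Q(1)$, and
$$\|v\|_{L^{p,q}(Q(1))}+\|\widetilde\Pi\|_{L^{1}(Q(1))}\leq2^{\kappa-1}\|u\|_{L^{p,q}(Q(1))}+8\|\Pi\|_{L^{1}(Q(1))}\leq8\sigma .$$
Proposition \ref{mainprop} applies with $\lambda=8\sigma/c\leq c$. It gives $\iint_{Q(r)}|v|^{2}\,dxdt\leq C\sigma^{2}r^{5}$ for $r\leq1/2$. In terms of $u$,
$$\frac{1}{|Q(s)|}\iint_{z_{0}+Q(s)}|u|^{2}\,dxdt\leq C\sigma^{2}\qquad\text{for all }z_{0}\in Q(1/2),\ 0<s\leq1/4 .$$
As $s\to0$, these averages, viewed as functions of $z_{0}$, converge to $|u|^{2}$ in $L^{1}(Q(1/2))$, by the continuity of translations in $L^{1}$. Hence $|u|\leq C\sigma$ almost everywhere in $Q(1/2)$.
\end{proof}

\end{document}
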